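\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\let\mathcal\mathscr
\let\phi=\varphi
\let\kappa=\varkappa
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\res}{res}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Symmetries in all finite-dimensional coverings]{Reductions of the
universal hierarchy and rdDym equations: shadows and symmetries in all
finite-dimensional coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symmetry shadows, in an arbitrary finite-dimensional covering,
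of the equations $u_{yy}=u_yu_{xx}-(u_x+u)u_{xy}+u_xu_y$ and
$u_{yy}=(u_x+x)u_{xy}-(u_{xx}+2)u_y$ (in their hyperbolic domains) and of the
$N$-component Gibbons--Tsarev system. Near a generic point, every shadow is a
finite sum of residues built from the Lax pair, and only local symmetries lift
to finite-dimensional coverings. In the coverings obtained by expanding the Lax
pair at several points, the algebra of all smooth symmetries is a direct sum of
truncated or completed Witt algebras, one for each point.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The equations
\begin{align}
 u_{yy}&=u_yu_{xx}-(u_x+u)u_{xy}+u_xu_y,\label{uh}\\
 u_{yy}&=(u_x+x)u_{xy}-(u_{xx}+2)u_y\label{rd}
\end{align}
are Lax integrable reductions of the universal hierarchy and rdDym
equations~\cite{BKMV}. Holba, Krasil'shchik, Morozov, and
Voj\v{c}\'ak~\cite{HKMV} constructed infinite-dimensional coverings $\tau^p$ and
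$\rho^p$ over them and found there the symmetry algebras
$\fw\oplus\mathfrak{s}_2$ and $\fw\oplus\mathfrak{a}_1$. Here
$\fw=\R[s,s^{-1}]\partial_s$ is the Witt algebra, $\mathfrak{s}_2$ is
two-dimensional and non-Abelian, and $\mathfrak{a}_1$ is one-dimensional; see
also~\cite{HKMV1}. Their argument generates these algebras from a few explicit
symmetries and does not exclude other ones. The strongest published completeness
result known to us is due to Baran, Blaschke, Krasil'shchik, and
Marvan~\cite{BBKM}: in one particular covering of the Gibbons--Tsarev equation,
the Witt symmetries are unique among the polynomial ones.

In this paper the covering is not fixed, and symmetries are arbitrary smooth
functions of any jet order. Put
\[
 \fw_\infty=\R((s))\partial_s,\qquad
 \fw_n=s\R[[s]]\partial_s\big/s^{n+1}\R[[s]]\partial_s,
\]
so that $\fw_1=\mathfrak{a}_1$ and $\fw_2=\mathfrak{s}_2$. For every $N\ge2$, we
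prove three results on the $N$-component Gibbons--Tsarev system. First, its
shadows in any finite-dimensional covering, or in any inverse limit of such
coverings, generically correspond to rational vector fields with flat singular
parts (Theorems~\ref{thG} and~\ref{thL}). Second, if the Lax pair is expanded to
orders $n_a\le\infty$ at finitely many points, the full symmetry algebra is
$\bigoplus_a\fw_{n_a}$ (Theorem~\ref{thS}). Third, only local symmetries lift to
finite-dimensional coverings (Theorem~\ref{thF}).

Equations~\eqref{uh} and~\eqref{rd} are cases with $N=2$
(Sections~\ref{secU} and~\ref{secR}). We get a residue formula for all their
shadows, the exact algebras $\fw_\infty\oplus\mathfrak{s}_2$ and
$\fw_\infty\oplus\mathfrak{a}_1$ for $\tau^p$ and $\rho^p$, and a second Witt
algebra in a larger covering. We also explain the operators $\mathcal{Y}$ and
$\mathcal{Z}$, whose origin is asked about in~\cite{HKMV}.

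The constructions of Section~\ref{secG} are known. The link with the L\"owner
equation is due to Gibbons and Tsarev~\cite{GT}; see also~\cite{Od}. The action
in Lemma~\ref{lemW} is the genus zero case of the Virasoro
uniformization~\cite{BS,Ko}, and such actions were used to produce symmetries of
Whitham equations in~\cite{Gr}. Our contribution is the converse, proved in
Section~\ref{secS}. Section~\ref{secP} fixes the terminology, and
Section~\ref{secD} comments on the scope of the results.

\section{Differential coverings and nonlocal symmetries}\label{secP}

We use the language of~\cite{KV} without choosing independent variables. An
equation $\E$ is a manifold with countably many coordinates and with vector
fields $D_1,\dots,D_N$ that are independent on a dense open set and span a
module closed under the commutator. Functions on $\E$ are smooth and locally
depend on finitely many coordinates; they form the ring $\F(\E)$. Complex values
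are allowed in auxiliary constructions.

An $r$-dimensional covering is locally $\tilde\E=\E\times\R^r$ with fields
$D_i+\sum_\beta\Gamma_i^\beta\,\partial/\partial w^\beta$ that obey the same
commutation relations as the $D_i$. We denote them by $D_i$ again. A
\emph{tower} is a finite-dimensional covering or an inverse limit of such
coverings. A \emph{first integral} is a function annihilated by all the $D_i$.

A \emph{shadow} is a derivation $X\colon\F(\E)\to\F(\tilde\E)$ such that
\begin{equation}\label{shadow}
 [D_i,X]=\sum\nolimits_jc_{ij}D_j,\qquad c_{ij}\in\F(\tilde\E).
\end{equation}
Shadows are considered modulo the trivial ones, $\sum f_jD_j$. For
$\tilde\E=\E$ they form the Lie algebra $\sym(\E)$. The symmetries of
$\tilde\E$ are the nonlocal symmetries of $\E$; they restrict to shadows. For a
scalar equation on $u(x,y)$, the class of $X$ is determined by its generating
section
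\[
 \phi=X(u)-u_xX(x)-u_yX(y),
\]
and the generating sections are the solutions of the linearized equation on
$\tilde\E$.

A statement holds \emph{generically} if it holds near each point of an open
dense set. Derivations act on series and on rational functions at a fixed value
of the argument ($s$ or $\lambda$), and a prime denotes the derivative in this
argument.

\section{The Gibbons--Tsarev system}\label{secG}

\subsection{The action of the Witt algebra}

A \emph{Laurent field} at $z\in\mathbb{C}\cup\{\infty\}$ is an expression
$W(\lambda)\partial_\lambda$, where $W$ is a formal Laurent series in
$t=\lambda-z$, or in $t=1/\lambda$ if $z=\infty$. We often identify it with
$W(\lambda)$. Its \emph{singular part} is the principal part of $W$ if
$z\ne\infty$ and the polynomial part of $W$ if $z=\infty$. The field is
\emph{regular} if its singular part is zero. A rational field is the sum of its
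singular parts.

Fix $N\ge2$ and a finite set $A\ni\infty$ disjoint from $\{1,\dots,N\}$. Let
$\M_A$ be the space of collections of real formal series $g_a$,
$a\in\{1,\dots,N\}\cup A$, of the form
\[
 g_a=b_{a0}+b_{a1}s+b_{a2}s^2+\cdots\quad(a\neq\infty),\qquad
 g_\infty=s^{-1}+b_{\infty3}s+b_{\infty4}s^2+\cdots,
\]
with $b_{a1}>0$ and pairwise distinct $b_{a0}$. We write $p_i=b_{i0}$ for
$i=1,\dots,N$, and call $z_a=b_{a0}$, $a\in A\setminus\{\infty\}$, and
$z_\infty=\infty$ the \emph{marked points}. Let $\M$ be the space of the
collections $(g_1,\dots,g_N)$.

For $v=v(s)\partial_s\in\fw_\infty$, let $\kappa_a(v)$ be the singular part of
the Laurent field $(g_a)_*v$. Define vector fields $Z^a_v$ on $\M_A$ and
$\hat Z^a_v$ on $\M_A\times\R_\lambda$ by
\begin{equation}\label{Z}
 Z^a_v(g_b)=\kappa_a(v)(g_b)-\delta_{ab}\,v\,g_b',\qquad
 \hat Z^a_v=Z^a_v+\kappa_a(v).
\end{equation}
The right-hand side of the first formula is a regular field evaluated on $g_b$,
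so it is an admissible variation of $g_b$. The definition means that
\begin{equation}\label{rel}
 \text{the substitution $\lambda=g_b(s)$ turns $\hat Z^a_v$ into
 $Z^a_v+\delta_{ab}v$.}
\end{equation}

\begin{lemma}\label{lemW}
One has $[\hat Z^a_{v_1},\hat Z^b_{v_2}]=\delta_{ab}\hat Z^a_{[v_1,v_2]}$, and
the same holds without the hats.
\end{lemma}

\begin{proof}
The difference of the two sides is $Y+\kappa$, where $Y$ is a field on $\M_A$
and $\kappa$ is rational with singular parts only at the points $p_i$, $z_a$.
By~\eqref{rel}, each substitution $\lambda=g_c(s)$ turns it into $Y$, that is,
$Y(g_c)=\kappa(g_c)$. So $\kappa$ is regular everywhere, whence $\kappa=0$ and
$Y=0$.
\end{proof}

Put $e_m=s^{m+1}\partial_s$ and $Z^a_m=Z^a_{e_m}$, so that
$[e_m,e_n]=(n-m)e_{m+n}$. For $m\ge0$ (for $m\ge2$ if $a=\infty$) we have
$\kappa_a(e_m)=0$. Thus these fields are triangular: $Z^a_m$ moves only the
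coordinates $b_{ak}$ with $k>m$, and $Z^a_m(b_{a,m+1})\neq0$.

\subsection{The system and its Lax pair}

Set
\[
 h_i=-b_{i1}^2,\qquad \ell_i=\frac{\partial_\lambda}{p_i-\lambda},\qquad
 D_i=h_i^{-1}Z^i_{-2},\qquad \hat D_i=D_i+\ell_i=h_i^{-1}\hat Z^i_{-2}.
\]
Then~\eqref{Z} gives the L\"owner equation
\begin{equation}\label{low}
 D_i(g_a)=\frac1{p_i-g_a},\qquad a\ne i.
\end{equation}
Its first two coefficients and Lemma~\ref{lemW} give, for $i\neq j$,
\begin{equation}\label{GT}
 D_ip_j=\frac1{p_i-p_j},\quad D_ih_j=\frac{2h_j}{(p_i-p_j)^2},\quad
 [\hat D_i,\hat D_j]=\frac{2(\hat D_i-\hat D_j)}{(p_i-p_j)^2}.
\end{equation}
Written in terms of the commuting fields $h_iD_i$, these are the
Gibbons--Tsarev equations in Riemann invariants. Their Lax pair is
$\hat D_i\sigma=0$.

By~\eqref{Z}, $Z^i_{-2}(b_{ik})$ equals $-(k+3)b_{i,k+2}$ plus a function of
$b_{i1},\dots,b_{i,k+1}$. Hence $p_i^{(k)}=D_i^kp_i$ can replace $b_{i,2k}$ as a
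coordinate on $\M$. The commutator $[Z^i_{2m},D_j]$ is zero for $m=0$ and is a
multiple of $Z^i_{2m-2}$ for $m\geq1$. By induction on $k$, the fields
$Z^i_{2m}$, $m\ge0$, annihilate all the $p_j^{(k)}$. By triangularity, their
common kernel consists exactly of the functions of the $p_j^{(k)}$, and it is
preserved by the $D_j$.

Denote by $\G$ the manifold with the coordinates $p_i^{(k)}$ and the fields
$D_i$. These fields are generically independent, since the matrix $(D_ip_j)$ has
the coordinates $p_i^{(1)}$ on its diagonal. The equation $\G$ is the
Gibbons--Tsarev system modulo reparametrizations of the Riemann invariants.

\subsection{The associated coverings}

Let $\bn=(n_a)_{a\in A}$, where $0\le n_a\le\infty$ and $n_\infty\ge2$. Adjoin to
$\G$ the nonlocal variables $b_{ak}$, $a\in A$, $k\le n_a$, subject
to~\eqref{low}. We obtain a tower $\Lo(\bn)$ over $\G$, and write $\Lo_\infty$
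when all $n_a=\infty$. Its nonlocal variables describe the expansions of the
solutions $g_a^{-1}$ of the Lax pair at the marked points.

The ring $\F(\Lo(\bn))$ is the common kernel in $\F(\M_A)$ of the fields
$Z^i_{2m}$, $m\geq0$, and $Z^a_m$, $m\ge n_a$. For $a\in A$, the field $Z^a_v$
commutes with $h_iD_i$. So Lemma~\ref{lemW} yields a homomorphism
\begin{equation}\label{hom}
 \bigoplus_{a\in A}\fw_{n_a}\to\sym(\Lo(\bn)),\qquad
 (v_a)\mapsto\sum_aZ^a_{v_a}.
\end{equation}

\subsection{The two-component case}

Let $N=2$, $p_1<p_2$, $A=\{\infty,0\}$, and write $\Lo(\bn)=\Lo(n_\infty,n_0)$.
Put
\begin{gather*}
 g_0=\xi+e^\eta s+\cdots,\qquad \mu=\lambda-\xi,\qquad \mu_i=p_i-\xi,\\
 \Delta=(\mu-\mu_1)(\mu-\mu_2)=\mu^2-S\mu+P.
\end{gather*}
By~\eqref{low}, $D_i\xi=\mu_i^{-1}$ and $D_i\eta=\mu_i^{-2}$. So $\xi$ and $\eta$
can serve as independent variables, and
$D_i=\mu_i^{-1}D_\xi+\mu_i^{-2}D_\eta$. The first equation in~\eqref{GT} becomes
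$\mu_i\mu_{j,\xi}+\mu_{j,\eta}=P/(\mu_i-\mu_j)$, or equivalently
\begin{equation}\label{H}
 S_\eta+P_\xi=0,\qquad P_\eta+SP_\xi-PS_\xi=P.
\end{equation}
The functions $\xi$, $\eta$, $D_i^kp_i$ are internal coordinates on the infinite
prolongation of this diagonal system. Hence $\Lo(2,1)$ is the part $P\ne0$,
$S^2>4P$ of that prolongation. In the variables $\xi,\eta,\mu$ the Lax pair
reads
\begin{equation}\label{lax}
 \sigma_\xi=\frac{\mu^2}{\Delta}\,\sigma_\mu,\qquad
 \sigma_\eta=-\frac{P\mu}{\Delta}\,\sigma_\mu.
\end{equation}

\section{Shadows and nonlocal symmetries}\label{secS}

\subsection{Finite-dimensional coverings}

Let $\tilde\G$ be an arbitrary $r$-dimensional covering over $\G$, restricted to
a small coordinate box, and let $\tilde\M$ be its pull-back to $\M$. On
$\tilde\M$, put $L^i_{-2}=h_iD_i$. For $m\ge0$, let $L^i_m$ be the extension of
$Z^i_m$ that annihilates the $w^\beta$. Set $\hat L^i_m=L^i_m+\kappa_i(e_m)$.

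Choose $m_0\ge2$ so that the fields $L^i_m$, $m\ge m_0$, annihilate all the
coefficients $\Gamma_j^\beta$. Let $J_+$ consist of the even $m\geq0$ and of all
$m\ge m_0$, and let $J=J_+\cup\{-2\}$. For $m\in J_+$ we have
$L^i_m(\Gamma^\beta_j)=0$ and $L^i_m(h_j)=-2\delta_{m0}\delta_{ij}h_j$.
Therefore
\begin{equation}\label{LL}
 [\hat L^i_m,\hat L^j_n]=\delta_{ij}(n-m)\hat L^i_{m+n},\qquad m,n\in J.
\end{equation}

Let $\mathfrak{g}_j$ be the complex Lie algebra generated by the $\hat L^j_m$,
$m\in J$. By~\eqref{LL}, for any $m_1\geq m_0$ it is already generated by
$\hat L^j_{-2}$ and the $\hat L^j_m$, $m\ge m_1$. Its elements have the form
$\hat Y=Y+\kappa_j(v)$, where $v$ is a Laurent polynomial field and $Y$ projects
to $Z^j_v$. Every such $v$ occurs, because $e_{-2}$ and the $e_m$, $m\geq m_0$,
generate~$\fw$.

\begin{lemma}\label{lemI}
Fix $j$, a point of $\M$, and finitely many points of $\mathbb{C}\cup\{\infty\}$
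other than the $p_i$. One can choose a complex Laurent polynomial field $v$ so
that $Z^j_v$ takes prescribed values on any finite set of coordinates of $\M$,
and $\kappa_j(v)$ has prescribed regular expansions of any finite order at the
chosen points.
\end{lemma}

\begin{proof}
The function $\kappa_j(v)$ is an arbitrary polynomial in $(\lambda-p_j)^{-1}$
without constant term. By Hermite interpolation we can prescribe its expansions
at the chosen points and at the $p_i$, $i\ne j$. The latter determine
$Z^j_v(g_i)$. Adding a polynomial field to $v$ then adjusts $Z^j_v(g_j)$ and does
not change $\kappa_j(v)$.
\end{proof}

\begin{lemma}\label{lemK}
If $f\in\F(\tilde\M)$ and $D_jf=0$ for one value of $j$, then $L^i_mf=0$ for all
$i$ and all $m\in J$.
\end{lemma}

\begin{proof}
On a coordinate box, let $\mathcal{I}$ be the space of the functions that depend
on finitely many coordinates and are annihilated by $D_j$. Each
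$f\in\mathcal{I}$ is annihilated by $L^j_m$ for large $m$, and hence by
$\mathfrak{g}_j$. By Lemma~\ref{lemI}, the covector $d_\theta f$ at a point
$\theta$ is determined by its $dw^\beta$-components. So the space
$d_\theta\mathcal{I}$ has dimension at most $r$.

This dimension is lower semicontinuous, so it is locally constant on an open
dense set. Near a point of that set, the spaces $d_\theta\mathcal{I}$ are spanned
by the differentials of finitely many elements of $\mathcal{I}$. There we have
$L^i_m\mathcal{I}=0$ for all sufficiently large $m$. The field $L^i_{-2}$
commutes with $L^j_{-2}$ and thus preserves $\mathcal{I}$. Hence, for $m\in J_+$,
the equality $L^i_m\mathcal{I}=0$ implies
\[
 (m+2)L^i_{m-2}\mathcal{I}=[L^i_{-2},L^i_m]\mathcal{I}=0.
\]
Descending, we obtain the claim on a dense set, and everywhere by continuity.
\end{proof}

By a \emph{L\"owner point} we mean either $\infty$ or a complex function $z$ on
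the covering such that $z\ne p_i$ and $D_iz=1/(p_i-z)$ for all $i$. At such a
point $\hat D_it=O(t)$. Consequently the operators
\[
 \nabla_iW=[\hat D_i,W]=D_i(W)+[\ell_i,W]
\]
do not lower the order in $t$ of a Laurent field $W$. We call $W$ \emph{flat of
order $n$} if $\nabla_iW=O(t^{n+1})\partial_t$ for all $i$. A \emph{Lax jet of
order $n$} at $z$ is a series $\sigma=c_1t+c_2t^2+\cdots$, $c_1\ne0$, whose
coefficients are functions on the covering and which satisfies
$\hat D_i\sigma=O(t^{n+1})$ for all $i$.

\begin{lemma}\label{lemJ}
\textup{(a)} The order of a Lax jet in $\tilde\G$ is at most $r+2$.

\textup{(b)} In $\Lo(\bn)$, every first integral is locally constant, and every
L\"owner point locally coincides with a marked point.
\end{lemma}

\begin{proof}
The conditions $\hat Yt=O(t)$ and $\hat Y\sigma=O(t^{n+1})$ are preserved by
commutators. They hold for $\hat L^1_{-2}$ and for $\hat L^1_m$ with large $m$,
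so they hold for all $\hat Y\in\mathfrak{g}_1$. In particular,
$Y(z)=\kappa_1(v)(z)$ if $z\neq\infty$.

(a) Fix a point and let $3\le k\le n$. By Lemma~\ref{lemI}, we can make $Y$
annihilate the coordinates of $\M$ on which $c_1,\dots,c_n$ depend, while
$\kappa_1(v)=(t^k+O(t^{n+1}))\partial_t$. Then
$\sum_{l\le n}Y(c_l)t^l=-t^k\sigma_t+O(t^{n+1})$. These $n-2$ vectors are
independent and lie in the span of the $r$ vectors
$(\partial c_l/\partial w^\beta)_{l\le n}$.

(b) Here $Y$ acts as $Z^1_v$, which by Lemma~\ref{lemI} takes arbitrary values on
any finite set of coordinates of $\M_A$. A first integral is annihilated by
$\mathfrak{g}_1$, so its differential vanishes. If $z$ differed from all the $z_a$
at some point, we could achieve $Y(z)=0$ together with $\kappa_1(v)(z)\ne0$.
\end{proof}

\begin{lemma}\label{lemN}
Let $W=(ct^{-\nu}+\cdots)\partial_t$ at a L\"owner point, where $\nu\ge0$ and
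$c\neq0$. Then locally $W=\sigma^{-\nu}\partial_\sigma$ for some
$\sigma=c_1t+\cdots$. For $n\geq-1$, the field $W$ is flat of order $n$ if and
only if $\sigma$ is a Lax jet of order $n+\nu+1$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the series without constant term such that $W\Psi=1$, and define
$\sigma$ by $\Psi=\sigma^{\nu+1}/(\nu+1)$. Then
$(\nabla_iW)\Psi=-W(\hat D_i\Psi)$, and $\hat D_i\Psi=\sigma^\nu\hat D_i\sigma$
has no constant term. So $\nabla_iW=O(t^{n+1})\partial_t$ is equivalent to
$\hat D_i\Psi=O(t^{n+2\nu+2})$, that is, to $\hat D_i\sigma=O(t^{n+\nu+2})$.
\end{proof}

\subsection{Shadows}

Let $X$ be a shadow of $\G$ in a tower. It is determined by the functions
$X(p_i)$ and $c_{ij}$, so locally it takes values in a finite-dimensional
covering $\tilde\G$. Extend it by $X(\lambda)=0$ and consider the rational fields
\[
 \omega_i=X(\ell_i)+\sum\nolimits_jc_{ij}\ell_j.
\]
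The field $\omega_i$ has at most a double pole at $p_i$, at most simple poles at
the other $p_j$, and no other singular parts. We have
$[\hat D_i,X]=\sum_jc_{ij}\hat D_j-\omega_i$. Taking the Jacobi identity for
$\hat D_i$, $\hat D_j$, $X$ modulo the span of the $\hat D_k$, we get
\begin{equation}\label{closed}
 \nabla_i\omega_j-\nabla_j\omega_i=\frac{2(\omega_i-\omega_j)}{(p_i-p_j)^2}.
\end{equation}
For the trivial shadow $\sum f_jD_j$ one has
$\omega_i=\nabla_i(\sum f_j\ell_j)$.

\begin{proposition}\label{prF}
Near any point of $\tilde\G$ there is a unique Laurent field $V$ at $p_1$, with
at most a simple pole and with coefficients in $\F(\tilde\G)$, such that
\begin{equation}\label{V}
 \nabla_iV=\omega_i,\qquad i=1,\dots,N.
\end{equation}
All its coefficients depend on one and the same finite set of coordinates.
\end{proposition}

\begin{proof}
Increase $m_0$ so that the fields $L^i_m$, $m\in J_+$, annihilate the
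coefficients of all the $\omega_j$. Let $B^i_m=\operatorname{ad}\hat L^i_m$ act
on Laurent fields at $p_1$ with coefficients in $\F(\tilde\M)$. These operators
obey~\eqref{LL}. For $m\ge0$, they simply differentiate the coefficients of the
expansion in $\lambda-p_1$.

Substitute $\lambda=g_1(s)$ and write $U=\sum_k\langle U\rangle_ke_k$.
By~\eqref{rel},
\[
 B^i_mU=\sum\nolimits_kL^i_m(\langle U\rangle_k)e_k+\delta_{i1}[e_m,U].
\]
Put $K_j=h_j\omega_j$ and $B=B^1_{-2}$. Then~\eqref{V} reads $B^j_{-2}V=K_j$.
By~\eqref{GT}, \eqref{closed}, and the choice of $m_0$,
\begin{equation}\label{K}
 B^i_{-2}K_j=B^j_{-2}K_i,\qquad
 B^i_mK_j=-2\delta_{m0}\delta_{ij}K_j\quad(m\in J_+).
\end{equation}
Throughout the proof $j\ne1$.

\emph{Step 1: the equation with $i=1$.} We have
\[
 \langle BU\rangle_{k-2}=(k+2)\langle U\rangle_k+L^1_{-2}\langle U\rangle_{k-2}.
\]
So, among the fields $U=\sum_{k\ge-2}\langle U\rangle_ke_k$, the equation $BU=K_1$
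has exactly one solution with any given $\langle U\rangle_{-2}$. Likewise, a
solution of $BU=0$ is determined by $\langle U\rangle_{-2}$, and it contains
$e_k$ with even $k$ only.

Let $U^0$ solve $BU^0=K_1$ with $\langle U^0\rangle_{-2}=0$. By~\eqref{LL}
and~\eqref{K}, the operator $B$ annihilates $B^1_0U^0$ and $B^j_mU^0$ for
$m\in J_+$. These fields are regular, so
\begin{equation}\label{U0}
 B^1_0U^0=0,\qquad B^j_mU^0=0\quad(m\in J_+).
\end{equation}

\emph{Step 2: the other equations.} By~\eqref{K}, the field
$R_j=B^j_{-2}U^0-K_j$ satisfies $BR_j=0$. It has at most a simple pole, so it
contains even $k$ only. Fix an odd $n\in J_+$ and put
\[
 f=\frac{\langle B^1_nU^0\rangle_{n-2}}{n+2}.
\]
Compare the coefficients of $e_{n-2}$ in $B^j_{-2}B^1_nU^0=B^1_nR_j$. Since
$n-2$ is odd, only $[e_n,e_{-2}]$ contributes on the right, and we get
\[
 L^j_{-2}f=-\langle R_j\rangle_{-2}=\langle K_j\rangle_{-2}.
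\]
Let $V$ solve $BV=K_1$ with $\langle V\rangle_{-2}=f$. Then $B^j_{-2}V-K_j$ lies
in the kernel of $B$ and has no $e_{-2}$-term. Hence it vanishes, and~\eqref{V}
holds.

From~\eqref{U0} we get $L^j_mf=0$ for $m\in J_+$. We also get
$B^1_0B^1_nU^0=nB^1_nU^0$, whence $L^1_0f=2f$. So $B^j_mV$ and $B^1_0V$ lie in the
kernel of $B$ and have no $e_{-2}$-term. Therefore $B^j_mV=0$ and $B^1_0V=0$.

\emph{Step 3: boundedness of the order.} For $m\in J_+$ put $T_m=B^1_mV$. Then
$B^j_{-2}T_m=B^1_mK_j=0$. By Lemma~\ref{lemK}, all the $L^i_l$, $l\in J$,
annihilate the functions $\langle T_m\rangle_k$. The equality $B^1_0T_m=mT_m$
now reads $[e_0,T_m]=mT_m$, so $T_m=t_me_m$, with $t_0=0$.

For even $m\ge2$, apply $[B,B^1_m]=(m+2)B^1_{m-2}$ to $V$. This gives
$t_m=t_{m-2}$, so $t_m=0$ for all even $m$. For distinct odd $m,l\in J_+$, apply
$[B^1_m,B^1_l]=(l-m)B^1_{m+l}$ to $V$. This gives $t_m+t_l=t_{m+l}=0$. Taking
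three such indices, we find $t_m=0$ for odd $m$ as well.

Thus all the $L^i_m$, $m\in J_+$, annihilate the coefficients of the expansion of
$V$ in $\lambda-p_1$. So these coefficients are functions on $\tilde\G$, and they
depend only on the $w^\beta$ and the $b_{ik}$ with $k\le m_0$.

\emph{Step 4: uniqueness.} The difference $W$ of two solutions satisfies
$B^1_0W=0$ and $B^i_{-2}W=0$ for all $i$. So $f=\langle W\rangle_{-2}$ satisfies
$L^1_0f=2f$ and $D_2f=0$. By Lemma~\ref{lemK}, $f=0$, and then $W=0$ by Step~1.
\end{proof}

\begin{proposition}\label{prR}
Generically, the field $V$ is rational in $\lambda$ with smooth coefficients. Its
degree is bounded in a neighborhood of every point of $\tilde\G$.
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ be the module of rational fields over $\F(\tilde\M)$ with
singular parts only at the $p_i$. It is stable under
$\operatorname{ad}\mathfrak{g}_2$. For the generators of $\mathfrak{g}_2$ we have
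$[\hat L^2_{-2},V]=K_2$ and $[\hat L^2_m,V]=0$, $m\in J_+$. Hence
$[\hat Y,V]\in\mathcal{R}$ for all $\hat Y\in\mathfrak{g}_2$.

Let $d$ be the number of coordinates, including $p_1$, on which $V$ depends. Take
$d+2$ real elements of $\mathfrak{g}_2$ lying over $e_{-2},\dots,e_{-d-3}$. Their
$\partial_\lambda$-components are independent at every point. Generically, there
are two pointwise independent combinations of these elements, with smooth
coefficients, that annihilate the $d$ coordinates. If $k_1,k_2$ are the
$\partial_\lambda$-components of these combinations, then
\[
 k_\alpha V'-k_\alpha'V=\pi_\alpha\in\mathcal{R},\quad\alpha=1,2,
 \qquad\text{whence}\qquad
 V=\frac{k_2\pi_1-k_1\pi_2}{k_1k_2'-k_2k_1'}.
\]
The denominator is nonzero because $k_1$ and $k_2$ are independent. The degrees
of $k_\alpha$ and $\pi_\alpha$ are bounded in terms of the $d+2$ chosen elements.
Restricting to a local section of $\tilde\M\to\tilde\G$, we obtain coefficients
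in $\F(\tilde\G)$.
\end{proof}

Shrinking the open dense set, we may assume that the poles of $V$ are smooth and
have constant multiplicities. We may also assume that each of them either
coincides with a given $p_i$ or $z_a$ or stays distinct from it. Call a rational
field $V$ \emph{admissible} if it is regular at $p_1,\dots,p_N$ and each
$\nabla_iV$ has a singular part only at $p_i$.

\begin{theorem}\label{thG}
Every admissible field $V$ defines a shadow $X_V$ of $\G$ such that
\begin{equation}\label{XV}
 X_V(p_i)=V(p_i),\qquad [D_i,X_V]=2V'(p_i)D_i.
\end{equation}
Generically, every shadow of $\G$ in any tower is equivalent to $X_V$ for exactly
one admissible $V$. The poles of $V$ are L\"owner points.
\end{theorem}

\begin{proof}
If $V$ is regular at $p_i$, the singular part of $\nabla_iV$ at $p_i$ is
\begin{equation}\label{sing}
 \Bigl(-\frac{V(p_i)}{(p_i-\lambda)^2}+\frac{2V'(p_i)}{p_i-\lambda}\Bigr)
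 \partial_\lambda.
\end{equation}
Let $V$ be admissible. Define a derivation $X$ of $\F(\M)$ into $\F(\tilde\M)$ by
$X(g_i)=V(g_i)$. Then $X(p_i)=V(p_i)$ and $X(h_i)=2V'(p_i)h_i$.
So~\eqref{sing} gives $h_i\nabla_iV=X(h_i\ell_i)$, that is,
\[
 [\hat L^i_{-2},X+V]=[L^i_{-2},X].
\]
The substitution $\lambda=g_k(s)$ turns $X+V$ into $X$, and hence leaves this
commutator unchanged. This means that $[L^i_{-2},X]$ annihilates $g_k$ for every
$k$. Thus $[h_iD_i,X]=0$, which is~\eqref{XV}. By induction, the $X(p_i^{(k)})$
are functions on $\tilde\G$.

Conversely, take a shadow $X$ and the rational solution $V$ of~\eqref{V}. A pole
of order $\nu\ge2$ at $p_i$ would give $\nabla_iV$ a pole of order $\nu+2$, which
is impossible. The simple poles at the $p_i$ are removed by subtracting
$\sum f_iD_i$ from $X$ and $\sum f_i\ell_i$ from $V$. After that $V$ is
admissible. Comparing the singular parts in~\eqref{V} gives~\eqref{XV}, so
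$X=X_V$.

If $X_V=\sum f_iD_i$, then $V=\sum f_i\ell_i$ by the uniqueness in
Proposition~\ref{prF}, and so $V=0$. Finally, let $c(\lambda-z)^{-\nu}$ be the
leading term of $V$ at a finite pole. The coefficient of $(\lambda-z)^{-\nu-1}$
in $\nabla_iV$ is $\nu c\,(D_iz-1/(p_i-z))$, and it must vanish.
\end{proof}

We now add the marked points. A \emph{flat family} in a tower over $\Lo(\bn)$
consists of finitely many distinct L\"owner points $z$, including the marked
ones, and of Laurent fields $W_z$ at these points. The field $W_z$ is given
modulo $O(t^{n_z+1})\partial_t$ and is flat of order $n_z$. Here $n_z=n_a$ for
$z=z_a$, and $n_z=-1$ for unmarked points. Unmarked points with $W_z=0$ are
discarded. Real shadows will correspond to the families invariant under complex
conjugation.

\begin{theorem}\label{thL}
Let $(W_z)$ be a flat family and $V$ the sum of the singular parts of the $W_z$.
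Then the formulas
\begin{equation}\label{fam}
 X|_{\F(\G)}=X_V,\qquad X(g_a)=(V-W_{z_a})(g_a),\quad a\in A,
\end{equation}
define a shadow of $\Lo(\bn)$. Generically, every shadow of $\Lo(\bn)$ in any
tower is equivalent to the shadow of exactly one flat family.
\end{theorem}

\begin{proof}
Let $X$ be a derivation that restricts to $X_V$. Let $g$ be the inverse of a Lax
jet of order $n$, and put $\delta=X(g)\circ g^{-1}$; at $\infty$, use the
coordinate $1/\lambda$. Applying $X$ to $D_ig=\ell_i(g)$, we find, up to terms
beyond the order $n$,
\begin{equation}\label{delta}
 \bigl([D_i,X]-2V'(p_i)D_i\bigr)(g)=(\nabla_i\delta-\omega_i)(g).
\end{equation}
Since $\omega_i=\nabla_iV$, condition~\eqref{shadow} holds on the coefficients of
$g$ if and only if $V-\delta$ is flat of order $n$.

For a flat family, $V-W_z$ is regular at $z$, and hence so is $\nabla_iV$. Thus
$V$ is admissible, and~\eqref{fam} is a shadow by~\eqref{delta}. Conversely,
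given a shadow, normalize it by Theorem~\ref{thG}. Put
$W_{z_a}=V-X(g_a)\circ g_a^{-1}$ at the marked points and $W_z=V$ at the other
poles. This family is flat by~\eqref{delta}, and it is the only one
satisfying~\eqref{fam}.
\end{proof}

\begin{corollary}\label{corL}
Let all the $n_a$ be finite. Generically, the flat family of a shadow is a finite
sum of terms of two kinds:
\begin{itemize}
\item families of symmetries~\eqref{hom}, multiplied by first integrals;
\item families with a single nonzero term $W_z=\sigma^{-\nu}\partial_\sigma$,
where $\nu\ge0$ and $\sigma$ is a Lax jet of order $n_z+\nu+1$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $W_{z_a}=O(t)\partial_t$. Then $g_a^*W_{z_a}$ is well defined modulo
$s^{n_a+1}\partial_s$, and by~\eqref{rel} its coefficients are first integrals.
Comparing~\eqref{fam} with~\eqref{Z}, we get terms of the first kind. In all the
other cases apply Lemma~\ref{lemN}.
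\end{proof}

\subsection{Nonlocal symmetries}

\begin{theorem}\label{thS}
On any connected open subset of $\Lo(\bn)$, the map~\eqref{hom} is an
isomorphism:
\[
 \sym(\Lo(\bn))\cong\bigoplus_{a\in A}\fw_{n_a}.
\]
\end{theorem}

\begin{proof}
Let $X$ be a symmetry, and let $V$ be the field of Proposition~\ref{prF} near an
arbitrary point. By Proposition~\ref{prR}, Theorem~\ref{thG}, and
Lemma~\ref{lemJ}(b), on a dense set $V$ is a combination of the fields $\ell_i$,
$(\lambda-z_a)^{-k}\partial_\lambda$, and $\lambda^k\partial_\lambda$, with $k$
bounded. At every point these fields are independent as series at $p_1$. So $V$
is such a combination, with smooth coefficients, in the whole neighborhood.
Hence the proof of Theorem~\ref{thL} applies there: after subtracting a trivial
symmetry, $X$ is given by a flat family supported at the marked points.

Pull this family back to $\Lo_\infty$ and put $v_a=g_a^*W_{z_a}$, modulo
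$s^{n_a+1}\partial_s$. By~\eqref{rel}, the coefficients of $v_a$ are first
integrals, so they are constants by Lemma~\ref{lemJ}(b). By~\eqref{Z}
and~\eqref{fam}, $X=\sum_aZ^a_{v_a}$ on $\F(\Lo(\bn))$. The flat family is unique,
so the $v_a$ are the same throughout the connected set, and~\eqref{hom} is
injective.

It remains to show that $v_a\in s\R[[s]]\partial_s$ when $n=n_a$ is finite. The
field $Z^a_n$ annihilates $\F(\Lo(\bn))$, and $X$ preserves this ring. So their
commutator $Z^a_{[e_n,v_a]}$ annihilates it too. By uniqueness,
$[e_n,v_a]\in s^{n+1}\R[[s]]\partial_s$. If $v_a=ce_{-k}+\cdots$ with $k\ge1$ and
$c\ne0$, this bracket starts with $-c(k+n)e_{n-k}$, a contradiction.
\end{proof}

Every shadow lifts to a symmetry in a suitable infinite-dimensional
covering~\cite[Section~4]{KVe}. The next result shows that infinitely many
nonlocal variables are really needed.

\begin{theorem}\label{thF}
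Let all the $n_a$ be finite, and let $X$ be a symmetry of a finite-dimensional
covering over $\Lo(\bn)$. Then, generically, the shadow of $X$ is a linear
combination of symmetries of $\Lo(\bn)$ whose coefficients are first integrals.
\end{theorem}

\begin{proof}
Normalize $X$ as in Theorem~\ref{thL} on some open set, and let $z$ be a point of
its flat family. The series $t$ is a Lax jet of order $0$ at $z$. By
Lemma~\ref{lemJ}(a), among the Lax jets at $z$ defined on open subsets of our set
there is one of maximal order $n$. Let $g$ be its inverse.

Since $X$ is a symmetry of the whole covering, it acts on the coefficients of
$g$. By~\eqref{delta}, $W=V-X(g)\circ g^{-1}$ is flat of order $n$. If $W$ were not
$O(t)\partial_t$, Lemma~\ref{lemN} would give, on a smaller open set, a Lax jet
of order at least $n+1$. Hence $W=O(t)\partial_t$.

It follows that $V$ has no poles at unmarked points. Moreover,
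$X(g)\circ g^{-1}$ modulo $O(t)\partial_t$ depends only on $z$ and not on the
jet, so $W_z=O(t)\partial_t$ at a marked point. Treating the points $z$ in turn,
we find an open subset on which only terms of the first kind occur in
Corollary~\ref{corL}. The initial open set was arbitrary.
\end{proof}

\section{The universal hierarchy equation}\label{secU}

\subsection{Lax pair and the associated coverings}

Take $\Lo(2,2)$ and set
\[
 \xi=y,\qquad\eta=x,\qquad g_0=y+e^xs+e^{2x}us^2.
\]
The coefficient of $s^2$ in~\eqref{low} gives $D_iu=\mu_i^{-3}-u\mu_i^{-2}$, that
is,
\[
 P=-\frac1{u_y},\qquad S=-\frac{u_x+u}{u_y}.
\]
Then the first equation in~\eqref{H} is~\eqref{uh}, and the second one is an
identity. So $\Lo(2,2)$ is the \emph{hyperbolic domain} $u_y\neq0$,
$(u_x+u)^2+4u_y>0$ of Equation~\eqref{uh}.

Let $\zeta=1/g_\infty^{-1}=\mu+y+O(\mu^{-1})$. For $p\ne1$, the series
$\zeta^{1-p}=\sum_{i\ge-1}q^p_i\mu^{-p-i}$ solves~\eqref{lax}. Its coefficients
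therefore satisfy $q^p_{-1}=1$, $q^p_0=(1-p)y$, and
\[
 q^p_{i,y}=(1-p-i)q^p_{i-1}-\frac{u_x+u}{u_y}q^p_{i-1,y}
 +\frac{q^p_{i-2,y}}{u_y},\qquad q^p_{i,x}=\frac{q^p_{i-1,y}}{u_y}.
\]
These equations define the covering $\tau^p$ of~\cite{HKMV}, where $\tau^1$ is
identified with $\tau^2$. The $q^p_i$, $i\geq1$, are related to the
$b_{\infty k}$ by a triangular change of variables. Thus $\tau^p=\Lo(\infty,2)$.

\subsection{Nonlocal symmetries}

\begin{lemma}\label{lemU}
The shadow of a flat family has the generating section
\begin{equation}\label{res}
 \phi=-\sum_z\res_z\Omega\,W_z\,d\mu,
\end{equation}
where $\Omega=\bigl(1-(u_x+u)\mu-u_y\mu^2\bigr)/\mu^3$.
\end{lemma}

\begin{proof}
Put $\delta_a=X(g_a)\circ g_a^{-1}=V-W_{z_a}$. Then
\[
 \delta_0=X(y)+X(x)\mu+\bigl(X(u)+uX(x)\bigr)\mu^2+O(\mu^3),\qquad
 \delta_\infty=O(\mu^{-1}).
\]
So the residue of $\Omega\delta_0\,d\mu$ at $\mu=0$ is $\phi$, and the residue of
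$\Omega\delta_\infty\,d\mu$ at $\infty$ is zero. It remains to use that the
residues of the rational form $\Omega V\,d\mu$ sum to zero.
\end{proof}

\begin{theorem}\label{thU}
Consider Equation~\eqref{uh} in its hyperbolic domain.
\begin{enumerate}
\item On any connected open set, the algebra of all smooth symmetries is
$\mathfrak{s}_2\oplus\mathfrak{s}_2$ for the equation itself,
$\fw_\infty\oplus\mathfrak{s}_2$ for $\tau^p$, and $\fw_\infty\oplus\fw_\infty$ for
$\Lo(\infty,\infty)$.
\item Generically, every shadow in any tower is the sum of a combination of local
symmetries, with first integrals as coefficients, and of finitely many terms
\begin{equation}\label{term}
 \res_z\frac{\Omega\,d\mu}{\sigma^\nu\sigma_\mu},\qquad\nu\ge0.
\end{equation}
Here $\sigma$ is a Lax jet of order $n_z+\nu+1$ in this tower, with $n_z=2$ at
$\mu=0,\infty$ and $n_z=-1$ elsewhere. Every such term is a shadow.
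\item If a shadow lifts to a finite-dimensional covering, then generically it has
such a representation without the terms~\eqref{term}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thS}. Part (2) follows from Theorem~\ref{thL},
Corollary~\ref{corL}, and Lemmas~\ref{lemN} and~\ref{lemU}. Part (3) is
Theorem~\ref{thF}.
\end{proof}

So the algebra found in~\cite{HKMV} becomes the full symmetry algebra of $\tau^p$
after adding the infinite sums of the $Z^\infty_m$, $m\geq2$. These sums have
zero shadow.

\subsection{Explicit formulas}

For $W_\infty=\zeta^{k+1}\partial_\zeta$ with $k=-1,0,1$, formula~\eqref{res} gives
\[
 -u_y,\qquad -(yu_y+u+u_x),\qquad 1-2y(u_x+u)-(y^2+3q^0_1)u_y.
\]
The last expression is twice the shadow $\phi^0_1$ of~\cite{HKMV}. At the finite
marked point, $e_0$ and $e_1$ give $-u_x$ and $-e^{-x}$. Writing $b_{03}=e^{3x}w$,
we obtain from $e_{-1}$ the first nonlocal shadow of the second Witt algebra:
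\begin{gather*}
 \phi=e^x(u_y+2uu_x+4u^2-3w),\\
 w_x=u_y+(u_x+u)(u_x+3u)-2w,\qquad w_y=u_y(u_x+3u).
\end{gather*}

The operator $\mathcal{Y}=\sum_{i\geq0}(i+1)q_{i+1}\partial/\partial q_i$
of~\cite{HKMV} acts on $Q(t)=\sum_{i\ge0}q_it^i$ as $d/dt$. By Taylor's formula,
the quantity $P_{i,j}=\mathcal{Y}^j(q_0^{i+2})/(j!\,(i+2)!)$ used there is the
coefficient of $t^j$ in $Q^{i+2}/(i+2)!$. Since $\zeta=\mu(1+tQ)$ for $q_i=q_i^0$
and $t=1/\mu$, the equivalence of $\tau^0$ and $\tau^p$ found there is the binomial
series for $\zeta^{1-p}$. Geometrically, it is a change of the first integral
$\zeta$ of the Lax pair.

\section{The rdDym equation}\label{secR}

\subsection{Lax pair and the associated coverings}

Take $\Lo(3,1)$ and set
\[
 \xi=x,\qquad \eta=-y,\qquad b_{\infty3}=-\bigl(u+\tfrac12x^2\bigr).
\]
By~\eqref{low}, $D_i(b_{\infty3})=-1$, that is, $S=u_x+x$ and $P=u_y$. Now the
first equation in~\eqref{H} is an identity and the second one is~\eqref{rd}. So
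$\Lo(3,1)$ is the hyperbolic domain $u_y\ne0$, $(u_x+x)^2>4u_y$ of
Equation~\eqref{rd}.

Here $\zeta=\mu+x+(u+\frac12x^2)\mu^{-1}+\cdots$. For $p\ne-2$, the coefficients
of $\zeta^{-p-2}=\sum_{i\ge-2}r^p_i\mu^{-p-i-4}$ satisfy
\[
 r^p_{i,x}=(u_x+x)r^p_{i-1,x}-r^p_{i-1,y}-(p+i+3)r^p_{i-1},\qquad
 r^p_{i,y}=u_yr^p_{i-1,x}.
\]
This is the covering $\rho^p$ of~\cite{HKMV}, where $\rho^{-2}$ is identified with
$\rho^{-1}$. Thus $\rho^p=\Lo(\infty,1)$. In particular, $\tau^p$ is a
one-dimensional covering over $\rho^p$.

\subsection{Nonlocal symmetries}

\begin{theorem}\label{thR}
Consider Equation~\eqref{rd} in its hyperbolic domain. On any connected open set,
the algebra of all smooth symmetries is $\fw_3\oplus\mathfrak{a}_1$ for the
equation itself, $\fw_\infty\oplus\mathfrak{a}_1$ for $\rho^p$, and
$\fw_\infty\oplus\fw_\infty$ for $\Lo(\infty,\infty)$. Formula~\eqref{res} and parts
\textup{(2)} and~\textup{(3)} of Theorem~\ref{thU} hold with
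\[
 \Omega=\frac{\mu^2-(u_x+x)\mu+u_y}{\mu^2},
\]
$n_z=1$ at $\mu=0$, and $n_z=3$ at $\mu=\infty$.
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{lemU},
\[
 \delta_0=X(x)-X(y)\mu+O(\mu^2),\qquad
 \delta_\infty=-\frac{X(u)+xX(x)}{\mu}+O(\mu^{-2}).
\]
The residues of $\Omega\delta_0\,d\mu$ and $\Omega\delta_\infty\,d\mu$ are
$-(u_x+x)X(x)-u_yX(y)$ and $X(u)+xX(x)$. Their sum is $\phi$, which
proves~\eqref{res}. The rest follows as in Theorem~\ref{thU}.
\end{proof}

\subsection{Explicit formulas}

For $W_\infty=\zeta^{k+1}\partial_\zeta$ with $k=-2,-1,0$, we get $1$,
$-(u_x+x)$, and $2u-xu_x+u_y$. At the finite marked point, $e_0$ gives $-u_y$.
With $b_{02}=e^{-2y}w$, the field $e_{-1}$ gives
\[
 \phi=e^{-y}(u_x+x-2wu_y),\qquad w_x=-\frac1{u_y},\qquad
 w_y=w-\frac{u_x+x}{u_y}.
\]
The operator $\mathcal{Z}$ of~\cite{HKMV} acts as $d/dt$ on
$R(t)=\sum_{i\ge-1}r_it^{i+1}$, and the quantities $Q_{i,j}$ used there are the
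Taylor coefficients of $R^{i+2}/(i+2)!$.

\section{Discussion}\label{secD}

We end with some comments on the scope of the results.
\begin{itemize}
\item The Gibbons--Tsarev equation $u_{yy}+u_xu_{xy}-u_yu_{xx}+1=0$ is the case
$N=2$, $A=\{\infty\}$, $n_\infty=5$, with
$\zeta=\lambda+y\lambda^{-1}+x\lambda^{-2}+(u-\frac12y^2)\lambda^{-3}+\cdots$;
cf.~\cite[Section~3]{BBKM}. So Theorems~\ref{thL} and~\ref{thF} describe its
shadows and their lifts in all finite-dimensional coverings.
\item We assumed the $p_i$ to be real and distinct. Elliptic and parabolic points
are not treated. Also, Theorems~\ref{thG}, \ref{thL}, and~\ref{thF} are
statements about generic points, whereas Theorem~\ref{thS} holds everywhere.
\item The dimension of the covering enters through Lemmas~\ref{lemK}
and~\ref{lemJ}. We make no claim about infinite-dimensional coverings that are
not towers, such as the linearized equation itself with its tautological shadow.
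\item Lemma~\ref{lemW} has an analogue for curves of any genus~\cite{BS,Ko}. It
is natural to ask whether the classification extends to the Gibbons--Tsarev
systems of~\cite{Od} associated with such curves.
\end{itemize}

\end{document}
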